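\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\Gamma}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bQ}{\underline{Q}}
\newcommand{\uP}{\underline{P}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
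\newcommand{\hf}{\tfrac12}

\begin{document}

\title{\bf Shifted quantum affine algebras and cluster algebras:\\
a short proof of the Geiss--Hernandez--Leclerc theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geiss, Hernandez and Leclerc have embedded a cluster algebra of infinite rank, with dense image,
in the ring of $q$-characters of a category $\mathcal{O}$ for shifted quantum affine algebras.
We give a short proof of this theorem for all Cartan types, which uses neither $g$-vectors nor
changes of reduced word. We then prove that the cluster algebra and its embedding are independent
of the reduced word, by a single computation common to all types.
\end{abstract}

\setcounter{tocdepth}{1}
{\small \tableofcontents}

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with Weyl group $W$. Hernandez \cite{H} defined a category
$\mathcal{O}^{\mathrm{sh}}$ of modules over the shifted quantum affine algebras of $\g$. The
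$q$-characters of its objects with integral spectral parameters lie in a topological ring $K_\Z$ of
formal power series. This ring is topologically generated by the $Q$-variables of Frenkel and
Hernandez \cite{FH2}, which solve the $QQ$-system.

To a reduced word $\bi$ of the longest element $w_0\in W$ and a suitable sequence of integers $\br$,
Geiss, Hernandez and Leclerc attach an infinite quiver $\G_{\bi,\br}$, with cluster algebra
$\cA_{w_0}$. Their main theorem \cite[Theorem 9.4]{GHL2}, first obtained in types $A,D,E$ in
\cite{GHL1}, says that sending the initial cluster variables to certain $Q$-variables defines an
embedding $F$ of $\cA_{w_0}$ in $K_\Z$, whose image is dense after extension of scalars.

In \cite{GHL2}, injectivity comes from a theory of stabilized $g$-vectors, which requires a
sign-coherence theorem for a braid group action. Density is deduced from the independence of $F$ on
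$(\bi,\br)$. That independence rests on a case-by-case study of braid moves, with sequences of $23$
mutations in type $B_2$ and $163$ in type $G_2$, on the compatibility of these sequences with shifts,
and on the stabilization of the $g$-vectors of all cluster variables.

Our purpose is to give a proof which needs none of this. After fixing notation in \S\ref{sec:def}, we
describe $\G_{\bi,\br}$ in \S\ref{sec:quivers} by finitely many cuts on a family of parallel lines.
The $Q$-variables are recalled in \S\ref{sec:rings}, and the theorem is proved in \S\ref{sec:main}
(Theorem~\ref{thm:main}). There are three steps.
\begin{itemize}
\item Adding a letter to $\bi$ changes the highest monomials of the initial variables by a triangular
substitution. Hence $F$ is injective.
\item Sliding all the cuts down, or up, shows that the $Q$-variables attached to $e$ and to $w_0$ are
images of cluster variables.
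\item These two families already generate $K_\Z$ topologically, by a geometric series and a
telescoping sum.
\end{itemize}
The word $\bi$ stays fixed throughout. In \S\ref{sec:equiv} we show separately that the seeds of
$Q$-variables given by different choices of $(\bi,\br)$ are mutation equivalent
(Theorem~\ref{thm:equiv}). This gives at once the independence of $\cA_{w_0}$ and that of $F$
(compare \cite[Theorems 3.4 and 9.9]{GHL2}).

We take from the literature the Laurent phenomenon, two classical facts on Coxeter groups, and the
construction of the $Q$-variables with their $QQ$-system \cite{FH1,FH2}, which is also the starting
point of \cite{GHL2}. No result proved in \cite{GHL1,GHL2} is used in the proofs. We do not recover
the additional theorems of \cite{GHL2} on $g$-vectors and on positivity of limit cluster expansions.

Several ingredients are borrowed. The realization of $QQ$-relations as exchange relations, the use of
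highest monomials for injectivity, and the use of $w_0$ for invertibility go back to \cite{GHL1}. The
telescoping sum occurs in \cite[\S10.1]{GHL2}, for another purpose. Our diagrams are the quivers of
signed words of \cite{BFZ,SW}, written with the half-arrows of \cite{FG}, and the local moves on them
are the standard ones. Qin \cite{Q} recognized the algebras of \cite{GHL1} as algebras of signed words,
and Fujita, Hernandez, Oh and Oya \cite{FHOO} described the Hernandez--Leclerc quivers of all types by
words in an unfolded Dynkin diagram. Unfolding also guided the mutation sequences of \cite{GHL2}, and a
general reduction to the simply-laced case is announced in \cite[Remark 3.5]{GHL2}. Finally, the steps
of our chains are B\"acklund transformations as in \cite{FKSZ}, and formula (\ref{eq:plucker}) is
modelled on a Pl\"ucker relation for generalized minors \cite{FZ1}. For the links between minors and
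$QQ$-systems, which we do not need, see \cite{KZ,GHL1,FL,Z}.

\section{Definitions}\label{sec:def}

\subsection{Cartan matrix and weights}

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, and let $d_i$ be the coprime positive integers
for which $b_{ij}:=d_ic_{ij}$ is symmetric. Each $d_i$ divides $t:=\max_j d_j\le 3$. If $c_{ij}<0$,
then $b_{ij}=-\max(d_i,d_j)$, and either $d_i=d_j\le2$ or $\min(d_i,d_j)=1$. The weight lattice $P$ has
basis $(\varpi_i)$, the simple roots are $\alpha_i=\sum_jc_{ji}\varpi_j$, and
$s_i\varpi_j=\varpi_j-\delta_{ij}\alpha_i$. The \emph{height} is the linear form on
$\mathbb{Q}\otimes P$ with value $1$ on every $\alpha_i$.

\subsection{Basic infinite quiver}

Choose integers $\xi_i$ with $\xi_j\equiv\xi_i+b_{ij}\pmod 2$ whenever $c_{ij}<0$. The basic quiver
$\G$ has vertex set
\[
V:=\{(i,r)\in I\times\Z\mid r\equiv\xi_i \bmod 2\},
\]
and an arrow $(i,r)\to(j,r+b_{ij})$ whenever $c_{ij}\ne0$. We say that $v=(i,r)$ has \emph{type} $i$
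and \emph{level} $r$, and we put
\[
v^-:=(i,r-2d_i),\qquad N(v):=\{(j,\,r+b_{ij}+2k)\mid j\ne i,\ 0\le k<-c_{ij}\}.
\]

\subsection{Columns and intervals}

A \emph{column} is a subset of $V$ of the form $\{i\}\times(r+2d_i\Z)$. There are $d_i$ columns of
type $i$. Two distinct columns $a,b$ are \emph{adjacent}, written $a\sim b$, if an arrow of $\G$ joins
them. Columns of the same type are never adjacent.

We draw each column as a vertical copy of $\R$, on which $v=(i,r)$ is the open interval
\[
J_v:=(r-d_i,\ r+d_i).
\]
The endpoints of these intervals are the \emph{nodes} of the column. Thus the node $r-d_i$ separates
$J_v$ from $J_{v^-}$.

\begin{Lem}\label{lem:intervals}
Let $v=(i,r)$ and $u=(j,s)$ lie in adjacent columns, and put $d=-b_{ij}$.
\begin{itemize}
\item[\rm(a)] The intervals $J_u$ and $J_v$ have no common endpoint. They are disjoint if $|r-s|>d$,
and one contains the other if $|r-s|<d$. If $s=r-d$, that is, if $v\to u$ in $\G$, then
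$J_u\cap J_v=(r-d_i,\,s+d_j)\subset[s,r]$.
\item[\rm(b)] The set $N(v)$ consists of one vertex in each column adjacent to that of $v$, namely the
one whose interval contains $r-d_i$.
\end{itemize}
\end{Lem}

\begin{proof}
If $d_i=d_j=d$, adjacency means $s\equiv r+d\pmod{2d}$. Otherwise $\{d_i,d_j\}=\{1,d\}$, all columns of
types $i$ and $j$ are adjacent, and $s\equiv r+d\pmod2$. This gives (a). The condition $r-d_i\in J_u$
reads $|s-r+d_i|<d_j$. Its only solution is $s=r-d$ if $d_i=d$, in which case $c_{ij}=-1$. Its
solutions are $s=r-d,\,r-d+2,\ldots,r+d-2$ if $d_i=1$, in which case $c_{ij}=-d$. This gives (b).
\end{proof}

\section{Quivers and cluster algebras}\label{sec:quivers}

\subsection{The quivers $\G_{\bi,\br}$}

Let $\bi=(i_1,\ldots,i_l)$ be a reduced word for an element of $W$. As in \cite[Definition 4.2]{GHL2},
we always assume that $\br=(r_1,\ldots,r_l)$ is \emph{adapted} to $\bi$. This means that
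$(i_p,r_p)\in V$ for all $p$, and that for $m<p$,
\begin{equation}\label{eq:adapted}
r_p\le r_m+b_{i_mi_p},\qquad\text{and}\qquad r_p\le r_m+2b_{i_mi_p}\ \text{ if } c_{i_pi_m}\le-2 .
\end{equation}
Between two occurrences of $i$ in a reduced word there is a letter $j$ with $c_{ij}<0$. Hence
\begin{equation}\label{eq:same}
r_p\le r_m-2d_{i_p}\qquad\text{if $m<p$ and $i_m=i_p$.}
\end{equation}
We say that $p$ \emph{splits} the vertices $(i_p,r)\in V$ with $r_p-2d_{i_p}<r\le r_p$. There is one
such vertex in each column of type $i_p$.

\begin{Lem}\label{lem:order}
Let $m<p$, and suppose that $m$ splits $u=(j,s)$ and $p$ splits $v=(i,r)$. If $u$ and $v$ lie in the
same column, then $s>r$. If they lie in adjacent columns, then $s-r\ge d:=-b_{ij}$; in particular,
neither of $J_u$, $J_v$ contains the other.
\end{Lem}

\begin{proof}
We have $s-r\ge r_m-r_p-2(d_j-1)$. So (\ref{eq:same}) gives the first claim, and (\ref{eq:adapted})
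gives the second when $d_j=1$. If $d_j>d_i=1$, we get $s-r\ge2$, with $s-r\equiv d\pmod 2$ and $d\le3$.
If $d_j=d_i=2$, we get $s-r\ge0$, with $s-r\equiv2\pmod4$.
\end{proof}

\begin{Def}\label{def:quiver}
Replace each split vertex $v$ of $\G$ by two vertices $v\up$ and $v\dn$, and put $v\up=v\dn=v$ if $v$
is not split. The quiver $\G_{\bi,\br}$ has these vertices and the following arrows:
\begin{itemize}
\item[(i)] $(v^-)\up\to v\dn$ for every $v$, and $v\up\to v\dn$ for every split $v$;
\item[(ii)] $v\dn\to u\up$ for every arrow $v\to u$ of $\G$ between different columns;
\item[(iii)] $v\dn\to u\to v\up$ whenever $v$ is split, $u$ lies in an adjacent column, and
$J_v\subset J_u$.
\end{itemize}
We write $\cA_{\bi,\br}$ for its cluster algebra, $z_X$ for the initial variable at a vertex $X$, and
$L$ for the ring of Laurent polynomials over $\Z$ in the $z_X$.
\end{Def}

In (iii), for $v=(i,r)$, we have $u=(j,r)$ with $c_{ij}=-2$ or $u=(j,r\pm1)$ with $c_{ij}=-3$. So this
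is the quiver of \cite[Definition 3.1 and \S4.1]{GHL2}, except that we do not renumber the columns
after inserting the new vertices. The Laurent phenomenon \cite{FZ2} says that $\cA_{\bi,\br}\subset L$.

\subsection{Cuts}

We encode a quiver by the formal sum of the $X\wedge Y$ over its arrows $X\to Y$, where $\wedge$ is
bilinear and alternating. Suppose that the terms involving $X$ are
$X\wedge(\mathrm{Out}-\mathrm{In})$, where $\mathrm{Out}$ and $\mathrm{In}$ are the sums of the
successors and of the predecessors of $X$. Then mutation at $X$ changes the sign of these terms and
adds $\mathrm{In}\wedge\mathrm{Out}$.

Let $\ba=(a_1,\ldots,a_n)$ be a sequence of columns. Call $\bh\in(\R\setminus\Z)^n$ \emph{admissible}
if $h_k>h_{k'}$ whenever $k<k'$ and $a_k,a_{k'}$ are equal or adjacent. For each $k$, place a
\emph{cut} on the column $a_k$ at level $h_k$. The nodes and the cuts divide the columns into
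\emph{segments}.

\begin{Def}
For a node or a cut, let $X^+$ and $X^-$ be the segments just above and just below it, and let $N$ be
the sum of the segments of the adjacent columns which contain its level. The quiver $\G(\ba,\bh)$ has
the segments as vertices. It is the sum, over all nodes and cuts, of
\begin{equation}\label{eq:form}
\pm\big(X^-\wedge X^++\hf(X^+-X^-)\wedge N\big),
\end{equation}
with the sign $+$ for a node and $-$ for a cut.
\end{Def}

The coefficients are integers, since two overlapping segments of adjacent columns receive a
contribution $\pm\hf$ from each end of their intersection, and no other.

Let $\mathbb{F}$ be a field. For two families $x,x'\in(\mathbb{F}^\times)^V$ and a column $a$, we write
$x\xrightarrow{a}x'$ if $x'_v=x_v$ for $v\notin a$, and
\begin{equation}\label{eq:step}
x'_v\,x_{v^-}-x'_{v^-}\,x_v=\prod_{u\in N(v)}x_u,\qquad(v\in a).
\end{equation}

\begin{Def}
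A \emph{chain} of type $\ba$ is a sequence
$\bx=(x^0\xrightarrow{a_1}x^1\xrightarrow{a_2}\cdots\xrightarrow{a_n}x^n)$. We label a segment
$X\subset J_v$ of the column of $v$ by $x^k_v$, where $k$ is the index of the lowest cut above $X$ in
this column, and $k=0$ if there is none. The labelled quiver is denoted by $\Sigma(\bx,\bh)$.
\end{Def}

By admissibility, on $a_k$ and on the adjacent columns, the cuts higher than $h_k$ are those of index
less than $k$. So at the $k$th cut, $X^+$ and the summands of $N$ take their labels from $x^{k-1}$,
while $X^-$ takes its label from $x^k$.

\begin{Lem}\label{lem:slide}
Move the $k$th cut down across an integer level, from just above it to just below it.
\begin{itemize}
\item[\rm(a)] If this level is not a node of $a_k$, neither the quiver nor the labels change.
\item[\rm(b)] If it is a node of $a_k$, the labelled quiver undergoes one mutation.
\end{itemize}
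\end{Lem}

\begin{proof}
(a) The labels are clearly unchanged. Suppose that the cut, with segments $X^\pm$, passes a node of an
adjacent column, with segments $Y^\pm$. The contribution of the cut changes by
$\hf(X^+-X^-)\wedge(Y^+-Y^-)$, and that of the node by $\hf(Y^+-Y^-)\wedge(X^+-X^-)$. These cancel.

(b) Let the node separate $J_v$ from $J_{v^-}$. Let $X$ be the short segment between the cut and the
node, and $X^\pm$ the segments above and below $X$. No adjacent column has a node at this level, so the
cut and the node have the same $N$. Before the move they contribute together
\[
X\wedge(N-X^+-X^-)-\hf(X^++X^-)\wedge N .
\]
The move exchanges their positions, so it changes the sign of this expression. Mutation at $X$ has the
same effect. The segments $X^+$ and $X^-$ keep their labels $x^{k-1}_v$ and $x^k_{v^-}$. By
Lemma~\ref{lem:intervals}(b), the labels in $N$ are the $x^{k-1}_u$ with $u\in N(v)$. The label of $X$
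changes from $x^k_v$ to $x^{k-1}_{v^-}$. Thus the exchange relation is (\ref{eq:step}).
\end{proof}

Call $\bx$ \emph{free} if the labels of $\Sigma(\bx,\bh)$ are algebraically independent for some
admissible $\bh$. Seeds will be considered up to renaming of their vertices.

\begin{Cor}\label{cor:slide}
If $\bx$ is free, the $\Sigma(\bx,\bh)$ for admissible $\bh$ are mutation equivalent seeds. Every
$x^k_v$ is a cluster variable of one of them.
\end{Cor}

\begin{proof}
The inequalities defining admissibility describe an open convex subset of $\R^n$. Two admissible points
are joined in it by a polygonal path which crosses the hyperplanes $h_k\in\Z$ finitely often, and one at
a time. So Lemma~\ref{lem:slide} gives the first claim. For the second, put the first $k$ cuts above
$J_v$ and the others below it.
\end{proof}

\subsection{The cuts of $\G_{\bi,\br}$}

Let $\ba(\bi)$ be obtained from $\bi$ by replacing each letter $i_p$ by the $d_{i_p}$ columns of this
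type, in a fixed order. On each of these columns, place a cut at level $r\pm\frac14$, where $(i_p,r)$
is its vertex split by $p$. The resulting sequence $\bh(\br)$ is admissible by Lemma~\ref{lem:order},
and the signs do not matter by Lemma~\ref{lem:slide}(a). For split $v$, we identify $v\up$ and $v\dn$
with the upper and lower parts of $J_v$.

\begin{Prop}\label{prop:ident}
We have $\G(\ba(\bi),\bh(\br))=\G_{\bi,\br}$.
\end{Prop}

\begin{proof}
The first term of (\ref{eq:form}) gives the arrows (i). It remains to consider the parts of two
overlapping intervals $J_v$, $J_u$ of adjacent columns. By Lemma~\ref{lem:intervals}(a), there are two
cases up to symmetry.

Suppose that $v\to u$ in $\G$. Take the sign $+$ for the cut of $v$ and the sign $-$ for that of $u$,
if these cuts exist. They are then outside $J_u\cap J_v$, and each end of this intersection contributes
$\hf\,v\dn\wedge u\up$. This is (ii).

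Suppose that $J_v\subset J_u$. By Lemma~\ref{lem:order}, at most one of $u,v$ is split. If $v$ is
split, the two ends of $J_v$ together contribute $\hf(v\dn-v\up)\wedge u$, and so does the cut. This is
(iii). If $v$ is not split, the contributions of the two ends of $J_v$ cancel, unless $u$ has a cut
between them. In that case they add up to $\hf\,v\wedge(u\dn-u\up)$, which the cut cancels.
\end{proof}

\section{Rings of formal power series and $QQ$-systems}\label{sec:rings}

\subsection{The ring $K$}

Fix $q\in\C^*$ which is not a root of unity. Let $\uP$ be any subgroup of $\mathbb{Q}\otimes P$
containing $\frac{r}{2d_i}\varpi_i$ for all $(i,r)\in V$, and let $[\uP]$ be its group ring, with basis
$[\lambda]$.\footnote{In \cite{GHL2}, $\uP=\frac12P$. This may have to be enlarged, for instance in
type $G_2$, for the renormalization (\ref{eq:renorm}) to be defined. One can always take
$\frac1{2t}P$.} We consider monomials $[\lambda]M$, where $M$ is a Laurent monomial in variables
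$\Psi_{i,c}$ $(i\in I,\ c\in\C^*)$. The height of $[\lambda]M$ is that of $\lambda$. Put
\[
A_{i,c}:=[\alpha_i]\prod_{j\in I}\Psi_{j,cq^{-b_{ij}}}\,\Psi_{j,cq^{b_{ij}}}^{-1}.
\]
Let $\mm$ be the set of formal power series over $\Z$ in the $A_{i,c}^{-1}$, with finitely many terms
in each degree and no constant term. Then $1+\mm$ is a group.

We write $K$ for the topological ring of formal series of \cite[\S9.1]{GHL2} (see also
\cite{FH1,FH2}), with scalars extended to $[\uP]$. Only the following features of its definition
matter here.
\begin{itemize}
\item[(K1)] $K$ contains the monomials and $\mm$. Its elements are formal $\Z$-linear combinations of
monomials, with finitely many terms of height above any given bound.
\item[(K2)] If $f_n\in\mm^n$ for all $n$, then $f_n$ tends to $0$.
\end{itemize}
By (K1), the terms of maximal height of a nonzero element form a Laurent polynomial. Hence $K$ is a
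domain, and the maximal height is additive on products. From now on $\mathbb{F}$ is the fraction field
of $K$. Let $\tau$ be the $[\uP]$-linear automorphism of $K$, and of $\mathbb{F}$, given by
$\Psi_{i,c}\mapsto\Psi_{i,cq^{2t}}$. It preserves heights.

\subsection{$Q$-variables}

For $v=(i,r)\in V$, put $\Psi_v:=\Psi_{i,q^r}$, and let $\cM$ be the free abelian group of Laurent
monomials in the $\Psi_v$. Let $T_i$ be the automorphism of $\cM$ which fixes $\Psi_v$ if $v$ is not of
type $i$, and otherwise satisfies
\[
T_i(\Psi_v)=\Psi_{v^-}^{-1}\prod_{u\in N(v)}\Psi_u .
\]
The $T_i$ satisfy the braid relations \cite[\S3]{FH2}; they extend the action of Chari \cite{C}. So
$T_w$ is defined for $w\in W$, and we put $\Psi^w_v:=T_w(\Psi_v)$. If $v$ has type $i$ and $ws_i>w$,
then
\begin{equation}\label{eq:mon}
\Psi^{ws_i}_v\,\Psi^w_{v^-}=\prod_{u\in N(v)}\Psi^w_u .
\end{equation}

We abbreviate to $Q^w_v$ the $Q$-variable $Q_{w(\varpi_i^\vee),q^r}\in K$. The following properties are
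due to Frenkel and Hernandez \cite{FH2}. They are quoted in this normalization in
\cite[\S8 and \S9.1]{GHL2}. Let $v=(i,r)$.
\begin{itemize}
\item[(Q1)] $Q^e_v=\Psi_v$, \ $Q^{ws_j}_v=Q^w_v$ for $j\ne i$, \ and $\tau(Q^w_v)=Q^w_{(i,r+2t)}$.
\item[(Q2)] $Q^w_v\in\Psi^w_v\,(1+\mm)$.
\item[(Q3)] If $ws_i>w$, then
$Q^{ws_i}_v\,Q^w_{v^-}-[-w\alpha_i]\,Q^{ws_i}_{v^-}\,Q^w_v=\prod_{u\in N(v)}Q^w_u$.
\end{itemize}
Let $\Omega\colon\cM\to\uP$ be the homomorphism with $\Omega(\Psi_{(i,r)})=\frac r{2d_i}\varpi_i$. The
renormalized $Q$-variables are
\begin{equation}\label{eq:renorm}
\bQ^w_v:=[-\Omega(\Psi^w_v)]\,Q^w_v .
\end{equation}
The next lemma is known (see \cite{FH2} and \cite[Proposition 9.3]{GHL2}). We include a proof.

\begin{Lem}\label{lem:basic}
\begin{itemize}
\item[\rm(a)] $\Omega(\Psi^w_{(i,r+2k)})=\Omega(\Psi^w_{(i,r)})+\frac k{d_i}\,w\varpi_i$ for $k\in\Z$.
\item[\rm(b)] If $v$ has type $i$ and $ws_i>w$, then
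\begin{equation}\label{eq:QQ}
\bQ^{ws_i}_v\,\bQ^w_{v^-}-\bQ^{ws_i}_{v^-}\,\bQ^w_v=\prod_{u\in N(v)}\bQ^w_u .
\end{equation}
\item[\rm(c)] For every $v\in V$ there is $u\in V$ with $\Psi^{w_0}_u=\Psi_v^{-1}$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\zeta$ be the automorphism $\Psi_{(i,r)}\mapsto\Psi_{(i,r+2)}$ of $\cM$. It commutes with the
$T_i$. Define a homomorphism by $\deg\Psi_{(i,r)}=\varpi_i/d_i$. Since $c_{ij}/d_j=c_{ji}/d_i$, we have
$\deg\circ\,T_i=s_i\circ\deg$. Now (a) follows from $\Omega(\zeta M)=\Omega(M)+\deg M$.

Let $\lambda$ be the value of $\Omega$ on (\ref{eq:mon}). By (a),
$\Omega(\Psi^{ws_i}_{v^-}\Psi^w_v)=\lambda-ws_i\varpi_i+w\varpi_i=\lambda+w\alpha_i$. Multiplying (Q3)
by $[-\lambda]$ gives (b).

For (c), view $\cM$ additively as a free $\Z[\zeta^{\pm1}]$-module with basis $e_i=\Psi_{(i,\xi_i)}$.
The common fixed points of the $T_j$ with $j\ne i$ are the multiples of $e_i$. Let $\nu$ be the
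involution of $I$ with $w_0\varpi_i=-\varpi_{\nu(i)}$. From
$T_{w_0}=T_{w_0s_j}T_j=T_{\nu(j)}T_{w_0s_j}$ we get $T_{w_0}T_j=T_{\nu(j)}T_{w_0}$. Hence $T_{w_0}$
maps $\Z[\zeta^{\pm1}]e_i$ onto $\Z[\zeta^{\pm1}]e_{\nu(i)}$, so $T_{w_0}e_i=\pm\zeta^ke_{\nu(i)}$ for
some $k$. Applying $\deg$ shows that the sign is $-$.
\end{proof}

\subsection{The ring $K_\Z$}

By definition, $K_\Z$ is the closure in $K$ of the $[\uP]$-algebra generated by all the $Q^w_v$
$(w\in W,\ v\in V)$.

\begin{Prop}\label{prop:generate}
Let $R$ be a closed $[\uP]$-subalgebra of $K$ containing $Q^e_v$ and $Q^{w_0}_v$ for all $v\in V$. Then
$R$ contains every $Q^w_v$ and its inverse.
\end{Prop}

\begin{proof}
If $f\in R\cap(1+\mm)$, then $f^{-1}=\sum_{n\ge0}(1-f)^n\in R$ by (K2). Given $v$, take $u$ as in
Lemma~\ref{lem:basic}(c). Then $\Psi_vQ^{w_0}_u\in R\cap(1+\mm)$, so $\Psi_v$ is invertible in $R$.
Thus $\cM\subset R$. By (Q2), every $Q$-variable which lies in $R$ is then invertible in $R$.

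We now argue by induction on the length of $w$. Suppose that $Q^w_u\in R$ for all $u$, and let
$ws_i>w$. By (Q1), we only have to show that $f_v:=\bQ^{ws_i}_v/\bQ^w_v$ lies in $R$ for $v$ of type
$i$. Dividing (\ref{eq:QQ}) by $\bQ^w_v\bQ^w_{v^-}$ gives
\[
f_v-f_{v^-}\in R .
\]
Dividing (\ref{eq:QQ}) by its first term, and using (\ref{eq:mon}) and (Q2), gives
$1-f_{v^-}/f_v\in1+\mm$, that is,
\[
f_{v^-}\in f_v\,\mm .
\]
So, for $v=(i,r)$, the elements $f_v-f_{(i,r-2nd_i)}$ belong to $R$, and they tend to $f_v$ by (K2).
\end{proof}

\section{Cluster algebra structure on $K_\Z$}\label{sec:main}

\subsection{The homomorphism $F$}

Let $(\bi,\br)$ be as in \S\ref{sec:quivers}, and put $w(p):=s_{i_1}\cdots s_{i_p}$, with $w(0)=e$. For
$v=(i,r)$, let $p(v)$ be the largest $p$ such that $i_p=i$ and $r_p\ge r$, or $0$ if there is none. If
$p$ splits $v$, then $p(v)=p$ by (\ref{eq:same}). Consider the assignment
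\begin{equation}\label{eq:F}
z_{v\dn}\mapsto\bQ^{w(p(v))}_v\quad(v\in V),\qquad\qquad
z_{v\up}\mapsto\bQ^{w(p(v)-1)}_v\quad(v\text{ split}).
\end{equation}
This is the assignment of \cite[Theorem 9.4]{GHL2}. The shift of the spectral parameter which appears
there undoes the renumbering of the columns.

\begin{Thm}[Geiss--Hernandez--Leclerc]\label{thm:main}
The assignment {\rm(\ref{eq:F})} defines an injective ring homomorphism $F\colon L\to K_\Z$, and its
$[\uP]$-linear extension to $[\uP]\otimes_\Z L$ is still injective. If $\bi$ is a reduced word for
$w_0$, then $[\uP]\otimes_\Z F(\cA_{\bi,\br})$ is dense in $K_\Z$.
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:generate} with $R=K_\Z$, the $Q$-variables are invertible in $K_\Z$. So $F$ is
well defined.

\medskip\noindent\emph{Injectivity.}
Let $E_p$ be the family of the monomials $\Psi^w_v$ of the variables (\ref{eq:F}), for the data
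$(\bi,\br)$ truncated to their first $p$ entries. We claim that $E_p$ is a basis of $\cM$. This is
clear for $E_0=(\Psi_v)_{v\in V}$.

Let $p\ge1$, $i=i_p$ and $w=w(p-1)$, and let $v$ run over the vertices $(i,r)$ with $r\le r_p$. By
(\ref{eq:same}), these vertices are not split by any $m<p$, and they carry the monomials $\Psi^w_v$ in
$E_{p-1}$. In $E_p$ they carry the $\Psi^{ws_i}_v$, and the $d_i$ highest of them also keep $\Psi^w_v$.
So, by (\ref{eq:mon}), $E_p$ is obtained from $E_{p-1}$ by the replacements
\begin{equation}\label{eq:triang}
\Psi^w_{v^-}\ \longmapsto\ \Psi^{ws_i}_v=(\Psi^w_{v^-})^{-1}\prod_{u\in N(v)}\Psi^w_u .
\end{equation}
If $u=(j,s)\in N(v)$, then $s<r_p-b_{ij}\le r_m$ for all $m<p$ with $i_m=j$, by (\ref{eq:adapted}).
Hence $\Psi^w_u$ is the monomial of $u\dn$ in $E_{p-1}$, and it is not replaced, since $j\ne i$. Thus
(\ref{eq:triang}) inverts some basis elements and multiplies them by basis elements which are left
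unchanged. This is a change of basis, and the claim follows.

By the claim and (Q2), $F$ maps each monomial of $[\uP]\otimes_\Z L$ into a set $[\lambda]M(1+\mm)$,
and distinct monomials give distinct $[\lambda]M$. In a nontrivial linear combination of their images,
the $[\lambda]M$ of maximal height cannot cancel, because all terms of elements of $\mm$ have negative
height. So $F$ is injective on $[\uP]\otimes_\Z L$.

\medskip\noindent\emph{Density.}
Write $\bQ^w$ for the family $(\bQ^w_v)_{v\in V}$. The families $\bQ^{w(p-1)}$ and $\bQ^{w(p)}$ differ
only on the columns of type $i_p$, which are pairwise non-adjacent. Change these columns one at a time.
By (\ref{eq:QQ}), this defines a chain $\bx(\bi)$ of type $\ba(\bi)$, from $\bQ^e$ to $\bQ^{w(l)}$. The
labelled quiver
\[
\Sigma_{\bi,\br}:=\Sigma(\bx(\bi),\bh(\br))
\]
has quiver $\G_{\bi,\br}$ by Proposition~\ref{prop:ident}. Its labels are those of (\ref{eq:F}), since
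for $v=(i,r)$ the cuts above $v\dn$ in its column come from the $p$ with $i_p=i$ and $r_p\ge r$.

As $F$ is injective, the chain $\bx(\bi)$ is free, and $F(\cA_{\bi,\br})$ is the cluster algebra of the
seed $\Sigma_{\bi,\br}$. By Corollary~\ref{cor:slide}, it contains all the $\bQ^e_v$ and all the
$\bQ^{w(l)}_v$. If $w(l)=w_0$, Proposition~\ref{prop:generate} shows that the closure of
$[\uP]\otimes_\Z F(\cA_{\bi,\br})$ contains $K_\Z$. It is contained in $K_\Z$ because
$\cA_{\bi,\br}\subset L$. \qed

\begin{example}
In type $B_2$, take $d_1=2$, $d_2=1$ and $V=I\times(2\Z+1)$. For $\bi=(1,2,1,2)$ and
$\br=(3,-1,-3,-7)$ there are six cuts, near the levels $3,1,-1,-3,-5,-7$. Raising the highest one
through the node at level $5$ is a mutation with exchange relation
\[
\bQ^e_{(1,3)}\,\bQ^{s_1}_{(1,7)}=\bQ^e_{(1,7)}\,\bQ^{s_1}_{(1,3)}+\bQ^e_{(2,5)},
\]
in agreement with \cite[Example 9.6]{GHL2}.
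\end{example}

\begin{Rem}
The $q$-character identifies $[\uP]\otimes_{[P]}K_0(\mathcal{O}_\Z)$ with $K_\Z$, where
$\mathcal{O}_\Z$ is the integral part of $\mathcal{O}^{\mathrm{sh}}$ \cite[\S11]{GHL2}. Under this
identification, Theorem~\ref{thm:main} becomes the statement on Grothendieck rings given in
\cite[Theorem 11.10]{GHL2}.
\end{Rem}

\section{Mutation equivalence of the initial seeds}\label{sec:equiv}

We now show that the cluster structure of Theorem~\ref{thm:main} involves no choice.

\begin{Thm}\label{thm:equiv}
Let $\bi$, $\bi'$ be reduced words for the same element $w\in W$, with adapted sequences $\br$, $\br'$.
Then the seeds $\Sigma_{\bi,\br}$ and $\Sigma_{\bi',\br'}$ of $\mathbb{F}$ are related by a finite
sequence of mutations.
\end{Thm}

Consequently $\cA_w:=\cA_{\bi,\br}$ depends only on $w$, and the isomorphism
$\cA_{\bi,\br}\cong\cA_{\bi',\br'}$ given by these mutations identifies the two homomorphisms $F$.

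\subsection{The $A_2$-braid relation}

We regard the restriction $x_a$ of a family $x$ to a column $a$ as the step function with value $x_v$
on $J_v$. For step functions $f,g$, put $\{f,g\}(h):=f(h+)g(h-)-f(h-)g(h+)$. By
Lemma~\ref{lem:intervals}(b), equation (\ref{eq:step}) says that
\begin{equation}\label{eq:bracket}
\{x'_a,x_a\}=\prod_{b\sim a}x_b\qquad\text{at every node of $a$.}
\end{equation}

Suppose that $a\sim b$, and that a free chain $\bx$ has three consecutive steps of types $a,b,a$. Let
$f_0,f_1,f_2$ be the successive functions on the column $a$, and $g_0,g_2$ those on the column $b$.
Define a step function $g_1$ by
\begin{equation}\label{eq:plucker}
f_1g_1=f_0g_2+f_2g_0 .
\end{equation}

\begin{Prop}\label{prop:braid}
Replacing the steps
\[
(f_0,g_0)\xrightarrow{a}(f_1,g_0)\xrightarrow{b}(f_1,g_2)\xrightarrow{a}(f_2,g_2)
\]
of $\bx$ by
\[
(f_0,g_0)\xrightarrow{b}(f_0,g_1)\xrightarrow{a}(f_2,g_1)\xrightarrow{b}(f_2,g_2)
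\]
gives a free chain, whose seeds are mutation equivalent to those of $\bx$.
\end{Prop}

\begin{proof}
Given $r\in\Z$, place all the cuts in the interval $(r,r+1)$, in decreasing order. Our three cuts bound
segments $X_0,X_1,X_2$ of $a$ and $Y_0,Y_2$ of $b$, listed from the top. Their labels are the values of
$f_0,f_1,f_2$ and $g_0,g_2$ on $(r,r+1)$. These values are algebraically independent by
Corollary~\ref{cor:slide}. As $r$ is arbitrary, $g_1$ does not vanish.

Let $\pi_a$ be the product of the functions on the columns adjacent to $a$ other than $b$, and define
$\pi_b$ symmetrically. At a node of $a$, the functions $g_0,g_2$ are continuous, and we have
$\{f_1,f_0\}=g_0\pi_a$ and $\{f_2,f_1\}=g_2\pi_a$. Hence
\[
\{f_1g_1,f_1\}=g_2\{f_0,f_1\}+g_0\{f_2,f_1\}=0,
\]
which means that $g_1$ is continuous there. So $g_1$ jumps only at nodes of $b$. Taking the bracket of
(\ref{eq:plucker}) with $f_0$ at a node of $a$, we now get $g_1\{f_1,f_0\}=g_0\{f_2,f_0\}$, that is,
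\[
\{f_2,f_0\}=g_1\pi_a .
\]
At a node of $b$, the functions $f_0,f_1,f_2$ are continuous, and $\{g_2,g_0\}=f_1\pi_b$. The brackets
of (\ref{eq:plucker}) with $g_0$ and with $g_2$ give
\[
\{g_1,g_0\}=f_0\pi_b,\qquad\{g_2,g_1\}=f_2\pi_b .
\]
Thus the new sequence is a chain.

Return to the cuts in $(r,r+1)$. Let $N_a$ and $N_b$ be the sums of the segments, at the level of our
three cuts, of the columns occurring in $\pi_a$ and $\pi_b$. By (\ref{eq:form}), the three cuts
contribute
\begin{multline*}
X_1\wedge(X_2+Y_0-X_0-Y_2)+Y_0\wedge Y_2+\hf(X_2\wedge Y_2-X_0\wedge Y_0)\\
+\hf(X_2-X_0)\wedge N_a+\hf(Y_2-Y_0)\wedge N_b ,
\end{multline*}
and no other term of the quiver involves $X_1$. Mutation at $X_1$ changes the sign of the first term
and adds $(X_0+Y_2)\wedge(X_2+Y_0)$. If we rename $X_1$ as $Y_1$, the result is the same expression
with $(X,a)$ and $(Y,b)$ interchanged. This is the contribution of three cuts of types $b,a,b$. The
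exchange relation is (\ref{eq:plucker}), and the other labels are unchanged. So this one mutation
produces a labelled quiver of the new chain, and Corollary~\ref{cor:slide} finishes the proof.
\end{proof}

\subsection{Periodic chains}

Call a family $x$ \emph{periodic} if for every column $a$ there is $\lambda(x_a)\in\uP$ such that
\[
\tau\big(x_a(h)\big)=[\lambda(x_a)]\;x_a(h+2t),\qquad(h\in\R\setminus\Z).
\]
A chain is periodic if all its terms are. By (Q1) and Lemma~\ref{lem:basic}(a), the family $\bQ^w$ is
periodic, with weight $\frac t{d_i}w\varpi_i$ on the columns of type $i$. So the chains $\bx(\bi)$ are
periodic.

Let $x\xrightarrow{a}x'$ be a step between periodic families. Applying $\tau$ to (\ref{eq:bracket}) at
a node $h$, and comparing with (\ref{eq:bracket}) at the node $h+2t$, we find
\begin{equation}\label{eq:weights}
\lambda(x'_a)+\lambda(x_a)=\sum_{b\sim a}\lambda(x_b).
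\end{equation}
If the chain $\bx$ of Proposition~\ref{prop:braid} is periodic, then (\ref{eq:weights}) for its two
steps of type $a$ gives $\lambda(f_0)+\lambda(g_2)=\lambda(f_2)+\lambda(g_0)$. Therefore, by
(\ref{eq:plucker}), the new chain is periodic as well.

\begin{Lem}\label{lem:unique}
The chain $\bx(\bi)$ is the only periodic chain of type $\ba(\bi)$ which starts at $\bQ^e$.
\end{Lem}

\begin{proof}
Write $\bx=\bx(\bi)$, let $\by$ be another such chain, and suppose that $y^{k-1}=x^{k-1}$. Put $a=a_k$.
By (\ref{eq:bracket}) we have $\{y^k_a-x^k_a,\,x^{k-1}_a\}=0$, so $y^k_a-x^k_a=c\,x^{k-1}_a$ for a
constant $c\in\mathbb{F}$. By (\ref{eq:weights}) we have $\lambda(y^k_a)=\lambda(x^k_a)$. Hence
$\tau(c)=[\mu]\,c$, where
\[
\mu=\lambda(x^k_a)-\lambda(x^{k-1}_a)=-\frac{t}{d_{i_p}}\;w(p-1)\,\alpha_{i_p}
\]
and $i_p$ is the letter from which $a_k$ comes. This is a nonzero multiple of a root, so its height is
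not $0$. Write $c=f/g$ with $f,g\in K$. Then $\tau(f)\,g=[\mu]\,f\,\tau(g)$, and comparing maximal
heights forces $f=0$. Thus $y^k=x^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}

The adjacency graph $\Delta$ of the columns is the Dynkin diagram of $\g$ in types $A,D,E$. In types
$B_n$, $C_n$, $F_4$, $G_2$, it is the diagram $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ respectively. The
shift $r\mapsto r+2$ is an automorphism of $\Delta$, whose orbits are the sets of columns of a given
type. We use the classical theorem on folding of Coxeter groups \cite[Appendix]{L}: sending $s_i$ to
the product of the simple reflections of the $i$th orbit identifies $W$ with the fixed subgroup of the
Weyl group of $\Delta$, and takes reduced words to reduced words.

Thus $\ba(\bi)$ and $\ba(\bi')$ are reduced words for the same element. By the theorem of Matsumoto and
Tits, they are related by moves $ab\to ba$, with $a,b$ distinct and not adjacent, and moves
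$aba\to bab$, with $a\sim b$.

Apply these moves to the free periodic chain $\bx(\bi)$. For a move of the first kind, perform the two
steps in the opposite order; this changes none of the labelled quivers. For a move of the second kind,
use Proposition~\ref{prop:braid}. We end with a periodic chain of type $\ba(\bi')$ starting at $\bQ^e$,
whose seeds are mutation equivalent to $\Sigma_{\bi,\br}$. By Lemma~\ref{lem:unique} this chain is
$\bx(\bi')$, and $\Sigma_{\bi',\br'}$ is one of its seeds. \qed

\begin{example}
In type $B_2$, let $a,c$ be the columns of type $1$ and $b$ the column of type $2$. Once the cuts have
been gathered between two consecutive integers, one passes from $(1,2,1,2)$ to $(2,1,2,1)$ by four
mutations:
\[
acbacb\equiv c(aba)cb\to cba(bcb)\to cbacbc\equiv(cbc)abc\to bc(bab)c\to bcabac\equiv bacbac,
\]
where $\equiv$ denotes commutations of $a$ and $c$.
\end{example}

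\end{document}
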